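# Causal Inference for Spatio-Temporal Data with Slowly Varying Confounders: Exponentially Small Bias and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many methods that adjust for latent confounders in spatio-temporal data require them to be constant in time. We determine how much is lost when they change at a small rate $\delta$. The confounders may follow unknown Markov dynamics on an arbitrary state space, and the treatment may react to them and to past responses in any way, as long as it keeps varying. We construct a linear estimator of the average causal effect whose bias is exponentially small. It needs no proxies, completeness conditions or propensity model, and it allows arbitrary spatial dependence. We also prove matching lower bounds. With $m$ time points, the minimax error is of order $m^{-1/2}+\exp(-\Theta(\delta^{-1}))$ if the confounders at each location form a jump process, and $m^{-1/2}+\exp(-\Theta(\delta^{-1/2}))$ if neighboring confounders interact. Exact identification thus fails for every $\delta>0$, but the parametric rate survives for $\delta$ up to order $1/\log m$ and $1/\log^2 m$, respectively. We complement the estimator with a test that is valid in finite samples.

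## 1 Introduction

### 1.1 Latent confounding in spatio-temporal data

Repeated observation of the same locations offers protection against hidden confounding. Christiansen et al. (2022) formalize this in their latent spatial confounder model (LSCM), in which the response is an unknown function of a treatment, of any number of latent variables, and of noise. Neither the spatial dependence nor the treatment process has to be modeled. In return, the latent variables must never change.

In their study of conflict and forest loss, these variables include population density and market infrastructure, which do change. They leave open how the estimation error behaves if the change is slow (their Section 5.1). The same question arises whenever fixed effects are used in a long panel. We answer it by finding the smallest error that any method can guarantee.

### 1.2 Confounders that vary slowly

Suppose that the confounders change at rate $\delta$ and that each treatment level recurs within about $L$ periods. Comparing nearby treated and untreated periods suggests a bias of order $L\delta$. Higher-order smoothing seems unable to help, because a confounder driven by random shocks has rough paths, and the treatment may respond to every shock.

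The *forecasts* of such a confounder, however, are often very smooth functions of the forecast horizon. We show that this is enough. The table summarizes the consequences.

| What is known about the confounders | Unavoidable bias | Largest order of $\delta$ that permits the rate $m^{-1/2}$ ($L$ fixed) |
|---|---|---|
| Only a bound on the drift | $\Theta(L\delta)$ | $m^{-1/2}$ |
| A Markov jump process at each location | $\exp(-\Theta(1/(L\delta)))$ | $1/\log m$ |
| Markov dynamics with nearest-neighbor interaction in the plane | $\exp(-\Theta(1/\sqrt{L\delta}))$ | $1/\log^2 m$ |

In the second case, the confounders may make on the order of $m/\log m$ jumps of arbitrary size during the study. The effect can still be estimated at the same worst-case rate as if they were constant.

### 1.3 Contributions and structure of the paper

We make three contributions: an estimator with exponentially small bias (Section 2), a finite-sample test (Section 3), and observationally equivalent models which show that the order of the exponent cannot be improved (Section 4). The estimator adapts an idea from sigma-delta quantization (Güntürk, 2003). Appendix A reviews earlier work and the origins of our tools, Appendix B treats extensions, and Appendix C gives the proofs.

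## 2 Quantifying causal effects under time-varying confounding

We write $|\cdot|$ for the Euclidean norm and $\|Z\|_2=(\mathbb E|Z|^2)^{1/2}$. Treatments $X_s^t$ and responses $Y_s^t$ are observed at $n$ locations $s$ and at times $t=1,\dots,m$.

### 2.1 Latent spatio-temporal confounder model

**Definition 1** (Latent spatio-temporal confounder model). Let $(\mathcal F_t)_{t\in\mathbb N}$ be a filtration. The treatments $X_s^t$ and the latent variables $H_s^t$ are $\mathcal F_t$-measurable and take values in arbitrary measurable spaces. The response is
$$Y_s^t=f(X_s^t,H_s^t,\varepsilon_s^t).$$
The error field $(\varepsilon_s^t)_s$ is $\mathcal F_{t+1}$-measurable and independent of $\mathcal F_t$, and every $\varepsilon_s^t$ has the law of a fixed variable $\varepsilon$. For a known function $\varphi$ and an unknown function $b$, both with values in the unit ball of $\mathbb R^p$,
$$\mathbb E f(x,h,\varepsilon)=\varphi(x)^\top b(h),\qquad \operatorname{Var}f(x,h,\varepsilon)\le1\qquad\text{for all }x,h.$$

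If the treatment has finitely many levels, we let $\varphi(x)$ be the indicator vector of the level $x$. The last display then only fixes a scale. For other treatments it is a bounded version of the basis expansion (L1) of Christiansen et al. (2022).

Spatial dependence is unrestricted. The treatment may depend on all present and past latent variables, and on all past treatments and responses. As in the LSCM, interventions on the treatment leave the latent variables and errors unchanged.

**Definition 2** (Average causal effect). Put $\beta_s^t=b(H_s^t)$. For a vector $c$ with $|c|\le1$, the inferential target is
$$T=\frac1{nm}\sum_s\sum_{t=1}^m c^\top\beta_s^t .$$

For $c=\varphi(x)$, this is the expected response when the treatment is set to $x$, averaged over the realized confounders. If all $H_s^t$ have the same law, then $\mathbb ET$ is the quantity $f_{\mathrm{AVE}(X\to Y)}(x)$ of Christiansen et al. (2022). Contrasts correspond to $c=(\varphi(x)-\varphi(x'))/2$.

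We need two assumptions. Let $\Delta\beta_s^t=\beta_s^{t+1}-\beta_s^t$.

**Assumption 1** (Slowly varying confounders). There are $\delta,\sigma\ge0$ such that, for all $s$, $t$ and $k\ge1$,
$$\big|\mathbb E[\Delta^k\beta_s^t\mid\mathcal F_t]\big|\le(\delta k^\sigma)^k\quad\text{almost surely.}$$

Because of the conditional expectation, this allows rough paths. It holds for the standard models of random evolution.

**Proposition 3** (Sufficient conditions for Assumption 1). *In (ii)–(iv), let the stated process be time-homogeneous, sampled at integer times, and Markov with respect to $(\mathcal F_t)$. Assumption 1 holds in each of the following cases.*

*(i) $H$ is time-invariant. Then $\delta=0$.*

*(ii) Each $H_s$ is a jump process with jump rate at most $\lambda$ and an arbitrary jump kernel. Then $(\delta,\sigma)=(2\lambda,0)$.*

*(iii) $H$ is an interacting particle system on a countable set of sites. Each site has an independent Poisson clock of rate $\lambda$. When it rings, the state of the site is redrawn from an arbitrary kernel that depends on a fixed set of at most $D$ sites, including itself. Then $(\delta,\sigma)=(2D\lambda,1)$.*

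*(iv) Each $H_s$ is a real Brownian motion with variance $\lambda$ per period, and $|b^{(j)}|\le j!$ for all $j$. Then $(\delta,\sigma)=(2\lambda,2)$.*

In (ii) and (iii), the state space, the kernels and $b$ are arbitrary and unknown, and the state may contain time-invariant components. The Markov property with respect to $(\mathcal F_t)$ says that treatments and responses neither affect nor foresee the evolution of the confounders.

**Assumption 2** (Recurrent treatments). Let $A_s^t=I-\varphi(X_s^t)\varphi(X_s^t)^\top$. There is $L\in\mathbb N$ such that, for all $s$, $t\ge0$ and $v\in\mathbb R^p$,
$$\mathbb E\big[\,|A_s^{t+L}\cdots A_s^{t+1}v|^2\,\big|\,X_s^1,\dots,X_s^t\big]\le|v|^2/4 .$$

For finitely many levels, this says that each level occurs in the next $L$ periods with conditional probability at least $3/4$. For general $\varphi$, it holds with $L=\lceil2/\mu\rceil$ if the conditional mean of $\varphi\varphi^\top$, given past treatments at the same location, is at least $\mu I$. This follows from
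$$|(I-\varphi\varphi^\top)v|^2\le|v|^2-(\varphi^\top v)^2.\tag{1}$$
Assumption 2 concerns only the observed treatments. In particular, the confounders may determine the treatment completely.

### 2.2 Estimation of the average causal effect

#### 2.2.1 Definition and error bound

Consider first a binary treatment and $c=\varphi(1)$. Every period receives one unit of weight. A treated period places all the weight it holds on its response, while an untreated period passes its weight on to later periods. If everything is passed to the next period, we obtain matching with the next treated observation.

We instead spread the weight over several later periods, using signed coefficients that extrapolate polynomials exactly. Since weight may be passed on many times, the absolute values of these coefficients must sum to little more than one.

For integers $a\ge32$ and $k\ge3$, consider the $k$ lags
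$$U=\{1+av:v\in\mathcal N\},\qquad \mathcal N=\{0,2\}\cup\{1^2,2^2,\dots,(k-2)^2\}.$$
Set $w_u=\prod_{u'\in U\setminus\{u\}}u'/(u'-u)$ for $u\in U$, and $w_u=0$ for all other $u\ge1$. All lags are at most $ak^2$.

**Lemma 4** (Stable extrapolation). *Every polynomial $P$ of degree less than $k$ satisfies $\sum_{u\ge1}w_uP(u)=P(0)$. Moreover,*
$$\sum_{u\ge1}u|w_u|\le15,\qquad |w_1-1|+\sum_{u>1}|w_u|\le\frac{17}a .$$

At each location, start from $\rho_s^t=0$ for $t\le0$ and compute
$$q_s^t=c+\sum_{u\ge1}w_u\rho_s^{t-u},\qquad \gamma_s^t=\varphi(X_s^t)^\top q_s^t,\qquad \rho_s^t=q_s^t-\gamma_s^t\varphi(X_s^t).\tag{2}$$
Here $q_s^t$ is the weight held at time $t$, and $\rho_s^t$ is the part that is passed on. Our estimator is
$$\hat T=\frac1{nm}\sum_s\sum_{t=1}^m\gamma_s^tY_s^t.\tag{3}$$
It takes $O(nmkp)$ operations. The weight $\gamma_s^t$ depends only on treatments up to time $t$. For this reason, the shocks to the confounders enter the error as a martingale, however the treatment reacts to them.

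**Theorem 5** (Exponentially small bias). *Let Assumptions 1 and 2 hold with $L\delta\le1$, and let $m\ge L$. For $a=68L$ and every $k\ge3$,*
$$\|\hat T-T\|_2\le175\sqrt{L/m}+\min\big\{60L\delta,\ (185L\delta k^{1+\sigma})^k\big\}.$$

The first term does not depend on $k$, so raising the order of the bias correction costs nothing in this bound. The choice $k=\lfloor(503L\delta)^{-1/(1+\sigma)}\rfloor$, if at least 3, makes the second term at most $e^{-k}$.

#### 2.2.2 An example

**Example 6** (Spreading confounders and reactive treatment). Let $H_s^t$ describe settlement and infrastructure in a grid cell. It is revised at rate $\lambda$ in response to the four adjacent cells. Let $X_s^t$ indicate conflict, which may be triggered by such revisions, by earlier conflict, or by earlier forest loss anywhere. Proposition 3 gives $(\delta,\sigma)=(10\lambda,1)$.

Suppose that Assumption 2 holds and take $k=\max(3,\lceil\log m\rceil)$, which requires no knowledge of the latent dynamics. Then $\|\hat T-T\|_2\le176\sqrt{L/m}$ whenever $m\ge L$ and $503L\delta k^2\le1$.

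#### 2.2.3 Extensions

Theorem 5 does not improve with $n$, because all locations may be perfectly dependent. Appendix B shows that independent regions give the expected gain. It also covers lagged effects and spatial spillover.

## 3 Testing for an average causal effect

Once the confounders change, responses need not be exchangeable over time, even without a causal effect. The permutation test for the LSCM then loses its guarantee. We replace it by a bound that is computed from the weights (2).

Let $\bar\gamma_t$ and $\bar\rho_t$ be the spatial averages of $|\gamma_s^t|$ and $|\rho_s^t|$. Define
$$\bar\Lambda_t=\sum_{u\ge1}|w_u|\sum_{j=1}^u\bar\rho_{t-j},\qquad V=m+\sum_{t=1}^m(\bar\gamma_t+\bar\Lambda_{t+1})^2,\qquad B_k=15\min\Big\{\delta,\frac{(ea\delta k^{1+\sigma})^k}a\Big\}.$$

**Theorem 7** (Level guarantee). *Let Assumption 1 hold. Assume that the centered version of each $f(x,h,\varepsilon)$ is sub-Gaussian with variance proxy 1, as is the case if $|f|\le1$. For all $a\ge32$, $k\ge3$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,*
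$$|\hat T-T|\le\frac1m\Big(\sqrt{V\log\frac{V}{m\alpha^2}}+\bar\Lambda_{m+1}+B_k\sum_{t=1}^m\bar\rho_t\Big).\tag{4}$$

Rejecting $T=0$ when $|\hat T|$ exceeds the right-hand side gives a test of level $\alpha$, with $\delta$ and $\sigma$ as sensitivity parameters. Assumption 2 is needed only for power. In the setting of Theorem 5, the moment bounds in Appendix C.3 show that the right-hand side of (4) is $O_{\mathbb P}(L/\sqrt m+LB_k)$.

## 4 Limits of identification

A better method cannot remove the remaining bias, even with infinitely many observations and known latent dynamics. In this section the treatment is binary and $c=\varphi(1)$. In all our constructions, untreated responses are zero, so $T$ is also the treatment contrast.

**Theorem 8** (Observationally equivalent models). *Let $\sigma\ge0$, $L\ge2$ and $0<L\delta\le1$. There are two models that satisfy Assumptions 1 and 2, have $|Y_s^t|\le1$, and share the same time-stationary Markov process $H$ with finitely many states per location, such that:*

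- *the entire process $(X_s^t,Y_s^t)_{s,\,t\in\mathbb N}$ has the same law in both models;*
- *for every $m$, their values of $\mathbb ET$ differ by at least $\exp(-C(L\delta)^{-1/(1+\sigma)})$, where $C$ depends only on $\sigma$.*

*For $\sigma=0$, $H$ can be chosen as in Proposition 3(ii) with jump rate at most $\delta/2$. For $\sigma=1$ and locations in $\mathbb Z^2$, it can be chosen as in Proposition 3(iii) with nearest-neighbor interaction and rate $\delta/10$.*

In the first model, all treatment decisions are fair coin tosses. In the second, they look like fair coin tosses but depend slightly on the confounders, in a way that exactly conceals a shift of the effect. Together with Theorem 5, this gives our main result.

**Corollary 9** (Minimax error). *Let $R=\inf_{\tilde T}\sup\|\tilde T-T\|_2$, where the infimum is over all estimators and the supremum is over all models satisfying Assumptions 1 and 2. There are constants $\kappa,C>0$, depending only on $\sigma$, such that for all $n\ge1$, $m\ge L\ge2$ and $0<L\delta\le1$,*
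$$\kappa\sqrt{\frac Lm}+\exp\big(-C(L\delta)^{-\frac1{1+\sigma}}\big)\ \le\ R\ \le\ C\sqrt{\frac Lm}+C\exp\big(-\kappa(L\delta)^{-\frac1{1+\sigma}}\big).$$
*The same bounds hold for the two subclasses named in Theorem 8.*

For fixed $L$, the rate $m^{-1/2}$ is therefore attainable if $\delta\log^{1+\sigma}m$ stays below a small constant. It is unattainable if this quantity stays above a large constant.

The higher-order part of Assumption 1 is essential for this conclusion.

**Proposition 10** (A drift bound alone). *In the setting of Corollary 9, suppose that Assumption 1 is imposed only for $k=1$. Then $R$ is of order $\sqrt{L/m}+L\delta$, up to absolute constants.*

## 5 Conclusions and future work

Time-invariance of the latent confounders can be replaced by slow Markov evolution at an exponentially small cost, without a model for the treatment. The order of the exponent is determined by the ratio $L\delta$ of the two time scales and by the type of latent dynamics. Spatial interaction among the confounders replaces the exponent by its square root.

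Several questions remain. Our bounds do not match in the constant inside the exponent. The numerical constants are conservative, so the guarantees concern long series and are not informative for the 19 annual observations of the Colombian study. The estimator needs an upper bound on $L$, and outside the parametric regime our choice of $k$ uses $\delta$ and $\sigma$. Finally, Assumption 1 generally fails if the treatment affects later confounders, or if some confounders fluctuate as fast as the treatment.

## Appendix A: Existing methodology

Nonseparable panel models with time-invariant heterogeneity are studied by Chernozhukov et al. (2013, 2026). Latent factor methods add confounders that are common to all units (Athey and Imbens, 2025; Deaner et al., 2025), and Zhang (2026) also allows selection on past responses. These models exclude confounders that are specific to both a unit and a period.

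Such confounders can be handled by hidden Markov or proxy methods (Hu and Shum, 2012; Miao et al., 2018; Faruque et al., 2026). These achieve point identification through rank or completeness conditions, together with restrictions on how the observed variables depend on each other. Theorem 8 shows that some additional assumption is needed for this. Other approaches require the confounder's paths to be smooth (Peng et al., 2006) or sparse in a known basis (Schur and Peters, 2024). To our knowledge, neither an exponentially small bias bound for rough confounders under an unrestricted treatment rule, nor a matching lower bound, was previously available.

Several of our tools come from elsewhere.

- Extrapolation filters with quadratically spaced lags and $\ell^1$-norm close to one are due to Güntürk (2003), who used them for exponentially accurate quantization of band-limited signals; see also Deift et al. (2011). We add the node $v=2$, which keeps $\sum_u u|w_u|$ bounded in $k$.
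- Passing weight to later observations recalls Efron's (1967) redistribution to the right and the causal compensation of erasures of Boufounos et al. (2008). With $w_1=1$ as the only coefficient, (2) is a form of the decorrelation recursion of Deshpande et al. (2018).
- Theorem 7 uses the method of mixtures (de la Peña et al., 2004).
- The planar lower bound uses lattice trees that can be grown in factorially many orders. Their existence is due to Bouch (2015); see also Tasaki (2024). We include a short construction.

## Appendix B: Extensions of the method

### B.1 Lagged effects and spillover

Definition 1 allows $X_s^t$ to be any $\mathcal F_t$-measurable observed variable. It may thus be the vector of treatments in a finite neighborhood of $s$ over the last few periods. Theorems 5 and 7 then apply to interventions on this vector, with Assumption 2 referring to the recurrence of treatment patterns.

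### B.2 Many independent regions

Let $m$ be even, and let $T'$ be the average in Definition 2 over the times $t\le m/2$. To define $\hat T'$, replace $c$ by $c\,\mathbb 1\{t\le m/2\}$ in (2) and multiply (3) by 2.

**Proposition 11** (Gain from spatial replication). *In the setting of Theorem 5, suppose that the locations form $G$ groups of equal size whose processes $(X,Y,H)$ are independent. Then, for an absolute constant $C$,*
$$\|\hat T'-T'\|_2\le C\Big(\sqrt{\frac L{Gm}}+(185L\delta k^{1+\sigma})^k+2^{-m/(8ak^2)}\Big).$$

With $k$ of order $\log(Gm)$, the first term dominates once $m/(Lk^3)$ is large and $L\delta k^{1+\sigma}$ is small.

## Appendix C: Proofs

Throughout, $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

### C.1 Proof of Proposition 3

Case (i) is immediate. In the other cases, let $\mathcal L$ be the generator and $(P_u)$ the semigroup, and regard $b$ as a function of the state. Dynkin's formula $(P_1-I)g=\int_0^1P_u\mathcal Lg\,du$ applies to $g=b,\mathcal Lb,\mathcal L^2b,\dots$. Since $\mathbb E_t\Delta^k\beta_s^t$ is a value of the function $(P_1-I)^kb$, its norm is at most $\sup|\mathcal L^kb|$.

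In (ii), $\sup|\mathcal Lg|\le2\lambda\sup|g|$.

In (iii), if $g$ depends on $j$ sites, then $\mathcal Lg$ is a sum of $j$ functions. Each is bounded by $2\lambda\sup|g|$ and depends on at most $j+D-1$ sites. Therefore
$$\sup|\mathcal L^kb|\le(2\lambda)^k\prod_{i=0}^{k-1}\big(1+i(D-1)\big)\le(2D\lambda k)^k.$$

In (iv), $\sup|\mathcal L^kb|\le(\lambda/2)^k(2k)!\le(2\lambda k^2)^k$. ∎

### C.2 Proof of Lemma 4

The first claim is Lagrange's interpolation formula. Put $K=k-2$. We have
$$1\le w_1=\prod_{v\in\mathcal N\setminus\{0\}}\Big(1+\frac1{av}\Big)\le\exp\Big(\frac{1/2+\pi^2/6}a\Big)\le\min\{1.07,\ 1+3/a\}.$$
For $u=1+av$,
$$u|w_u|=w_1\,\frac{2(K!)^2}{\prod_{v'\in\mathcal N\setminus\{v\}}|v'-v|}.$$

For $v=2$, the fraction equals $\prod_{j=1}^K|1-2/j^2|^{-1}$. By Euler's product for the sine, this is at most $\pi\sqrt2/|\sin(\pi\sqrt2)|<5$.

For $v=j^2$ with $j\ge1$, the denominator equals $|j^2-2|(K-j)!(K+j)!/2$, so the fraction is at most $4/|j^2-2|$. These bounds sum to at most $4+\sum_{j\ge2}4/(j^2-j)=8$.

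Thus $\sum_{u>1}u|w_u|\le13w_1$. It follows that $\sum_uu|w_u|\le14w_1\le15$ and $\sum_{u>1}|w_u|\le14/a$. ∎

### C.3 Proof of Theorem 5

By Minkowski's inequality, it suffices to treat one location. We drop $s$ and write time as a subscript. Let $\varphi_t=\varphi(X_t)$ and $\xi_t=Y_t-\varphi_t^\top\beta_t$. Then $\xi_t$ is $\mathcal F_{t+1}$-measurable, $\mathbb E_t\xi_t=0$ and $\mathbb E_t\xi_t^2\le1$.

*Step 1: decomposition.* Put $w_0=-1$. By (2), $\gamma_t\varphi_t-c=\sum_{u\ge0}w_u\rho_{t-u}$. Hence
$$m(\hat T-T)=\sum_{t=1}^m\gamma_t\xi_t+\sum_{r=1}^m\sum_{u\ge0}w_u\rho_r^\top\mathbb E_m\beta_{r+u}-\Omega,$$
where $\Omega$ collects the terms of the double sum with $r+u>m$. Now insert
$$\mathbb E_m\beta_{r+u}=\mathbb E_r\beta_{r+u}+\sum_{t=r+1}^{\min(m,r+u)}(\mathbb E_t-\mathbb E_{t-1})\beta_{r+u}.$$
This gives
$$m(\hat T-T)=\sum_{t=1}^m\gamma_t\xi_t+\sum_{t=2}^m\zeta_t+\sum_{t=1}^m\rho_t^\top\tau_t-\Omega,\tag{5}$$
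with
$$\zeta_t=\sum_{u\ge1}\sum_{j=1}^uw_u\rho_{t-j}^\top(\mathbb E_t-\mathbb E_{t-1})\beta_{t+u-j},\qquad \tau_t=\sum_{u\ge0}w_u\mathbb E_t\beta_{t+u}.$$
Writing $\Lambda_t=\sum_{u\ge1}|w_u|\sum_{j=1}^u|\rho_{t-j}|$, we have $|\Omega|\le\Lambda_{m+1}$.

*Step 2: extrapolation error.* Fix $t$ and let $F(u)=\mathbb E_t\beta_{t+u}$. Assumption 1 and the tower property give $|\Delta^jF(u)|\le(\delta j^\sigma)^j$ for all $j\ge1$ and $u\ge0$. The discrete Taylor formula reads
$$F(u)=\sum_{j<k}\binom uj\Delta^jF(0)+\sum_{v=0}^{u-k}\binom{u-1-v}{k-1}\Delta^kF(v).$$
By Lemma 4, the polynomial part does not contribute to $\tau_t$. The coefficients in the remainder sum to $\binom uk$, which is at most $u(ak^2)^{k-1}(e/k)^k$ for $u\in U$. Hence $|\tau_t|\le15(ea\delta k^{1+\sigma})^k/a$. Also $|\tau_t|\le\sum_{u\ge1}|w_u||F(u)-F(0)|\le15\delta$. Together,
$$|\tau_t|\le B_k.\tag{6}$$
Steps 1 and 2 hold for every $a\ge32$ and do not use Assumption 2.

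*Step 3: stability.* Let
$$z_t=q_t-\rho_{t-1}=c+(w_1-1)\rho_{t-1}+\sum_{u>1}w_u\rho_{t-u}.$$
Then $\rho_t=A_t(\rho_{t-1}+z_t)=\sum_{r=1}^tA_t\cdots A_rz_r$. Each $A_t$ is a contraction, and $z_r$ is a function of $X_1,\dots,X_{r-1}$. Applying Assumption 2 to successive blocks of length $L$, and Lemma 4 with $a=68L$, we obtain
$$\|\rho_t\|_2\le\sum_{r=1}^t2^{-\lfloor(t-r+1)/L\rfloor}\|z_r\|_2,\qquad \|z_t\|_2\le|c|+\frac1{4L}\max_{1\le u\le ak^2}\|\rho_{t-u}\|_2.\tag{7}$$
The coefficients in the first sum add up to at most $2L$. By induction, $\|z_t\|_2\le2$ and $\|\rho_t\|_2\le4L$. Consequently, $\|\Lambda_t\|_2\le60L$.

Put $J_t=2|\rho_{t-1}||z_t|+|z_t|^2$, so that $\mathbb EJ_t\le20L$. By (1),
$$\gamma_t^2+|\rho_t|^2-|\rho_{t-1}|^2\le|q_t|^2-|\rho_{t-1}|^2\le J_t.\tag{8}$$
Summing over $t$ gives $\|\sum_t\gamma_t\xi_t\|_2^2\le\mathbb E\sum_t\gamma_t^2\le20Lm$.

*Step 4: shocks to the confounders.* Fix $j\ge1$ and $v\ge0$. Put $g_t=\mathbb E_t\beta_{t+v}$ and $D_t=g_t-\mathbb E_{t-1}g_t$. Since $|g_t|\le1$ and $|\mathbb E_{t-1}g_t-g_{t-1}|\le\delta$,
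$$\mathbb E_{t-1}|D_t|^2\le\mathbb E_{t-1}|g_t|^2-|g_{t-1}|^2+2\delta.$$
The sequence $\alpha_t=|\rho_{t-j}|^2$ is predictable, and $\alpha_1=0$. Summation by parts and (8) yield
$$\sum_{t=2}^m\alpha_t\big(|g_t|^2-|g_{t-1}|^2\big)\le\sum_{t=2}^m(\alpha_t-\alpha_{t-1})\big(1-|g_{t-1}|^2\big)\le\sum_{t=1}^mJ_t.$$
By orthogonality of martingale differences,
$$\Big\|\sum_{t=2}^m\rho_{t-j}^\top D_t\Big\|_2^2\le20Lm+32L^2\delta m\le52Lm.$$
Minkowski's inequality over the pairs $(u,j)$, with $v=u-j$, gives $\|\sum_t\zeta_t\|_2\le15\sqrt{52Lm}$.

Inserting these bounds into (5), we find
$$\|\hat T-T\|_2\le(\sqrt{20}+15\sqrt{52})\sqrt{L/m}+4LB_k+60L/m.$$
The claim follows because $L\le m$ and $68e<185$. ∎

### C.4 Proof of Theorem 7

Average (5) over the locations. By (6), the last two terms contribute at most $B_k\sum_t\bar\rho_t+\bar\Lambda_{m+1}$ in absolute value. The rest is $S=\sum_{t=1}^mI_t$, where $I_t$ is the spatial average of $\gamma_t\xi_t+\mathbb 1\{t<m\}\zeta_{t+1}$ and is $\mathcal F_{t+1}$-measurable.

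Given $\mathcal F_t$, the variable $\gamma_t\xi_t$ is centered and sub-Gaussian with parameter $|\gamma_t|$. The variable $\zeta_{t+1}$ is the centered version of a variable bounded by the $\mathcal F_t$-measurable quantity $\Lambda_{t+1}$. By Hoeffding's lemma, it is sub-Gaussian with that parameter. By Hölder's inequality, sub-Gaussian parameters are subadditive under arbitrary dependence. Hence, for all real $\theta$,
$$\mathbb E_te^{\theta I_t}\le e^{\theta^2(\bar\gamma_t+\bar\Lambda_{t+1})^2/2},\qquad\text{and so}\qquad \mathbb Ee^{\theta S-\theta^2(V-m)/2}\le1.$$
Integrating over a centered normal $\theta$ with variance $1/m$ gives $\mathbb E[\sqrt{m/V}\,e^{S^2/(2V)}]\le1$. By Markov's inequality, $S^2\le V\log(V/(m\alpha^2))$ with probability at least $1-\alpha$. ∎

### C.5 Proof of Theorem 8

We look for a perturbation $\nu$ of the law of the latent state that changes the present mean response but hardly changes later ones. The next lemma shows that a treatment rule can use such a perturbation at every step. We write measures as row vectors, $\nu g$ for an integral, and $\nu\cdot g$ for the measure with density $g$ with respect to $\nu$.

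**Lemma 12** (Concealing a shift). *Let $(H_i)_{i\ge1}$ be a stationary Markov chain on a finite set with transition matrix $Q$. Let $|g|\le1$ and $M\ge2$, and let $\nu$ be a signed measure with*
$$\nu1=0,\qquad \nu g=1,\qquad \sum_{i\ge1}|\nu Q^ig|\le\tfrac12,\qquad \sum_h|\nu(h)|\le M.\tag{9}$$
*Assume that all entries of $Q^{i_0}$ are at least $1/M$ for some $1\le i_0\le M$. Put $\eta=1/(40M^9)$. Let $Y_i=0$ if $X_i=0$, and $Y_i\in\{-1,1\}$ otherwise.*

*In Model 0, the $X_i$ are fair coin tosses independent of the chain, and treated responses have conditional mean $\eta g(H_i)$. In Model 1, treated responses have conditional mean $\eta g(H_i)-\eta^2$. Then there is a treatment rule for Model 1, depending only on $H_i$ and the observed past, under which $(X_i,Y_i)_{i\ge1}$ has the same law as in Model 0.*

*Proof.* Let $\pi$ be the stationary law, so that $\pi(h)\ge1/M$. For a signed measure $d$, put $\|d\|=\max_h|d(h)|/\pi(h)$. This norm lies between the $\ell^1$-norm and $M$ times the $\ell^1$-norm. Set $B=M^3$, so that $\|\nu\|\le B$ and $\eta=1/(40B^3)$. If $d1=0$, Doeblin's contraction gives
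$$\|dQ^i\|\le\theta_i\|d\|,\qquad \theta_i=M(1-1/M)^{\lfloor i/i_0\rfloor},\qquad \sum_{i\ge0}\theta_i\le B.\tag{10}$$

Let $p_i$ be the law of $H_i$ in Model 0, given the observations before step $i$. Observing $Y_i=y\in\{-1,0,1\}$ changes it to
$$\frac{p_i\cdot(1+y\eta g)}{1+y\eta\,p_ig}.$$
This change has total mass zero and norm at most $4\eta\|p_i\|$. Since $p_1=\pi$, induction and (10) give $\|p_i-\pi\|\le8\eta B\le1/4$.

We define Model 1 recursively. Write $p_i+d_i$ for the corresponding conditional law in Model 1, given the same observed history, so that $d_1=0$. Put $\alpha_i=\eta-d_ig$, and assign $X_i=1$ with probability
$$\frac12\Big(1+\alpha_i\frac{\nu(H_i)}{(p_i+d_i)(H_i)}\Big).\tag{11}$$

Suppose for the moment that this is a valid probability. As $\nu1=0$, $X_i$ is a fair coin toss given the observed past. After $X_i$ is observed, the law of $H_i$ is $p_i+d_i^+$, where $d_i^+=d_i+(2X_i-1)\alpha_i\nu$. If $X_i=1$, then $d_i^+g=\eta$. The predictive mean of $Y_i$ is then $\eta\,p_ig$, exactly as in Model 0. The two models therefore give the same conditional law to $(X_i,Y_i)$.

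It remains to check that (11) is valid at every step. By Bayes' formula, $d_{i+1}=(d_i^+ +r_i)Q$, where, with $y=Y_i$,
$$r_i=\frac{y\eta}{1+y\eta\,p_ig}\Big(d_i^+\cdot(g-\eta-p_ig)-\eta p_i\Big).$$
We have $r_i1=0$ and $\|r_i\|\le2\eta(3\|d_i^+\|+2\eta)$. Iterating,
$$d_i=\sum_{j<i}\big((2X_j-1)\alpha_j\nu+r_j\big)Q^{i-j}.$$

Assume inductively that $|\alpha_j|\le4\eta$ and $\|r_j\|\le\eta/B$ for all $j<i$. By (9) and (10), $|d_ig|\le2\eta+\eta$, so $|\alpha_i|\le4\eta$. By (10) again, both $\|d_i\|$ and $\|d_i^+\|$ are at most
$$B(4\eta B+\eta/B)\le5\eta B^2\le1/8.$$
Hence $p_i+d_i\ge\pi/2$, and (11) differs from $1/2$ by at most $4\eta B\le1/10$. Finally, $\|r_i\|\le34\eta^2B^2\le\eta/B$, which closes the induction. ∎

We apply the lemma as follows. Let $\ell=\lfloor L/2\rfloor$, so that $\ell\ge L/3$. Treatment decisions are made at the times $i\ell$, and $X=Y=0$ at all other times. Any $L$ consecutive periods contain two decisions, so Assumption 2 holds in both models.

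The confounder will be a stationary process with generator $\mathcal L$, and $Q=e^{\ell\mathcal L}$. The filtration $\mathcal F_t$ is generated by the confounders and treatments up to time $t$ and the errors before time $t$. The mean effects in the two models differ by $\eta^2$.

To construct $\nu$, we use the Jackson kernel. For an integer $r\ge2$, define the polynomial $N(y)=\sum_{j=0}^{2r-2}N_jy^j$ by
$$N(\sin^2\vartheta)=\Big(\frac{\sin r\vartheta}{r\sin\vartheta}\Big)^4.$$
All its roots lie in $(0,1]$, so its coefficients alternate in sign. Thus
$$N(0)=1,\qquad |N(y)|\le(r^2y)^{-2}\ \text{ on }(0,1],\qquad \sum_j|N_j|=N(-1)\le(1+\sqrt2)^{4r}\le e^{4r}.\tag{12}$$

#### Jump processes and general $\sigma$

Put $C_\sigma=\max(1,\sigma^\sigma)$, which bounds $x^\sigma e^{-x}$ for $x>0$. Let
$$r=\big\lceil(32C_\sigma/(\ell\delta))^{1/(1+\sigma)}\big\rceil,\qquad \lambda=16/(r\ell).$$
The state space is $\{0,\dots,2r-2\}\cup\{*\}$, and events occur at rate $\lambda$. With probability $1/2$, an event redraws the state uniformly. Otherwise it moves $h\ge1$ to $h-1$, and both $0$ and $*$ to $*$.

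Let $g=\mathbb 1_{\{0\}}$ and $\nu(j)=N_j\,j!/(4r)^j$, and choose $\nu(*)$ so that $\nu1=0$. Then $\nu g=1$ and $\sum_h|\nu(h)|\le2e^{4r}$. A uniform redraw annihilates measures of mass zero. Therefore
$$\nu e^{u\mathcal L}g=e^{-\lambda u}\sum_{j=0}^{2r-2}\nu(j)\frac{(\lambda u/2)^j}{j!}=e^{-8ry}N(y),\qquad y=\frac{\lambda u}{8r}.$$
For $y\le1$, this is at most $(r^2y)^{-2}$ in absolute value by (12). For $y>1$, it is at most $e^{-8ry+4r}y^{2r}\le e^{-2ry}\le(r^2y)^{-2}$. Taking $u=i\ell$ gives $|\nu Q^ig|\le1/(4i^2)$, and these bounds sum to less than $1/2$.

In an interval of length at least $1/\lambda$, with probability at least $1/4$ there is an event and the last event is a uniform redraw. So all entries of $Q^r$ are at least $1/(8r)$, and Lemma 12 applies with $M=e^{5r}$.

To verify Assumption 1, note that $|b|\le2\eta\le e^{-r}$ and $2\lambda\le\delta r^\sigma/C_\sigma$. As in Appendix C.1,
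$$|\mathbb E_t\Delta^k\beta_t|\le e^{-r}(2\lambda)^k\le\Big(\delta k^\sigma\,\frac{(r/k)^\sigma e^{-r/k}}{C_\sigma}\Big)^k\le(\delta k^\sigma)^k.$$
We let all locations carry the same realization. The gap $\eta^2=e^{-90r}/1600$ has the required size, and $\lambda\le\delta/2$ if $\sigma=0$.

#### Nearest-neighbor systems

Put $\lambda=\delta/30$ and $r=\lceil(2/(\lambda\ell))^{1/2}\rceil$. Choose $J$ with $2r\le4^J<8r$.

*A spanning tree.* On the box $\{0,\dots,2^J-1\}^2$, we define a tree rooted at $(0,0)$. Let $v_2(i)$ be the exponent of 2 in $i$, with $v_2(0)=J$. The parent of $(i,j)\ne(0,0)$ is $(i-1,j)$ if $v_2(i)\le v_2(j)$, and $(i,j-1)$ otherwise. Each site has at most two children.

Call $\max(v_2(i),v_2(j))$ the level of $(i,j)$. Levels do not decrease along a path to the root. Hence, on a path from a descendant to a site of level $l<J$, neither coordinate meets a multiple of $2^{l+1}$. A site of level $l\le J$ thus has at most $4^{l+1}$ descendants, counting itself.

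At most $2\cdot4^J2^{-l}$ sites have level at least $l$. So the sum of (level $+\,1$) over all sites is at most $3\cdot4^J$. The product of all descendant counts is therefore at most $4^{24r}$.

Let $S$ be a set of sites that is closed under taking parents. Let $\operatorname{ord}(S)$ count the orderings of $S$ in which parents precede children. By the hook formula for trees (see Bouch, 2015, Lemma 6.2), $\operatorname{ord}(S)$ equals $|S|!$ divided by the product of the descendant counts within $S$. Consequently,
$$\omega_S:=2^{-|S|}\operatorname{ord}(S)/|S|!\ \ge\ 2^{-|S|}4^{-24r}.\tag{13}$$

*The dynamics.* Each site carries one main spin and two spare spins, with values $\pm1$. We identify a site with its main spin. Its children are the main spins of its child sites, completed to exactly two by its own spare spins.

Every spin is updated at rate $\lambda$. A spare spin is replaced by a fair coin toss. A main spin is replaced, with equal probabilities, by a fair coin toss or by the product of its two children. This is a nearest-neighbor system with rate $\delta/10$ per site. Let $g$ be the main spin of the root.

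*The perturbation.* For $S$ as above, let $\partial S$ be the set of spins outside $S$ whose parent is in $S$, and let $\partial\emptyset$ consist of the root. Then $|\partial S|=|S|+1$, and $\partial S$ determines $S$. Let $\chi_S$ be the product of the spins in $\partial S$. Under the uniform distribution, these functions are orthonormal and have mean zero. They satisfy
$$\mathcal L\chi_S=-\lambda(|S|+1)\chi_S+\frac\lambda2\sum_{v\in\partial S,\ v\text{ main}}\chi_{S\cup\{v\}}.$$
With $x=e^{-\lambda u}$, it follows that
$$e^{u\mathcal L}g=\sum_S\omega_S\,x(1-x)^{|S|}\chi_S.$$
Indeed, both sides agree at $u=0$. They solve the same differential equation, because $\operatorname{ord}(S)=\sum_v\operatorname{ord}(S\setminus\{v\})$ for $S\neq\emptyset$, where $v$ runs over the leaves of $S$.

Choose parent-closed sets $S_j$ of size $j$, for $0\le j\le2r-2$. Let $\nu$ have density $\sum_jN_j\omega_{S_j}^{-1}\chi_{S_j}$ with respect to the uniform distribution. Then $\nu1=0$ and $\nu e^{u\mathcal L}g=xN(1-x)$. In particular, $\nu g=1$. At $u=i\ell$, (12) gives
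$$|\nu Q^ig|\le\frac{x}{r^4(1-x)^2}\le(r^2\lambda u)^{-2}\le\frac1{4i^2}.$$
By (12) and (13), $\sum_h|\nu(h)|\le e^{4r}4^{25r}$.

The box contains fewer than $24r$ spins. In an interval of length at least $1/\lambda$, with probability at least $4^{-24r}$ every spin is updated and its last update is a coin toss. So all entries of $Q^{r^2}$ are at least $8^{-24r}$, and Lemma 12 applies with $M=e^{50r}$.

*Tiling.* Cover $\mathbb Z^2$ by independent copies of the box, and include each site's position within its box in its latent state. Among the $4^J$ shifts of the tiling, one makes at least $n/(8r)$ of the observed locations roots. Use the models of Lemma 12 at the roots. At all other sites, let $Y=0$ and make the treatment decisions by fair coin tosses.

Assumption 1 holds by Proposition 3(iii) with $D=5$. The values of $\mathbb ET$ differ by at least $\eta^2/(8r)\ge\exp(-C(L\delta)^{-1/2})$. ∎

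### C.6 Proofs of Corollary 9 and Proposition 10

For the upper bound in Corollary 9, use Theorem 5 with $k=\lfloor(503L\delta)^{-1/(1+\sigma)}\rfloor$ if this is at least 3. Otherwise use the estimator 0, whose error is at most 1.

Every estimator has the same law in the two models of Theorem 8. In one of them, its error is thus at least half the gap between the values of $\mathbb ET$.

For the term $\sqrt{L/m}$, treat all locations exactly at the multiples of $L$. Let the confounders be constant, and let treated responses equal $\pm\frac12\sqrt{L/m}$ plus a standard normal error that is common to all locations. The Kullback–Leibler divergence between the two signs is at most $1/2$. Le Cam's two-point bound gives $R\ge\kappa\sqrt{L/m}$. Averaging the two lower bounds and adjusting the constants proves the corollary.

The bound $175\sqrt{L/m}+60L\delta$ in Appendix C.3 uses Assumption 1 only for $k=1$. This proves the upper bound in Proposition 10.

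For the lower bound, again treat at the multiples of $L$. Let $H_s^t=t$, and let the response under treatment be $\pm\delta\operatorname{dist}(t,L\mathbb Z)$. Both signs produce the same data. The distances sum to $\lfloor L^2/4\rfloor\ge L^2/5$ over each of at least $m/(2L)$ complete cycles, so the two targets differ by at least $L\delta/5$. The term $\sqrt{L/m}$ follows as before. ∎

### C.7 Proof of Proposition 11

Within each group, replace $\mathcal F_t$ by the $\sigma$-algebra generated by that group's treatments and confounders up to time $t$ and its responses before time $t$. By the tower property, Assumption 1 and the conditional moment bounds for $\xi_t$ remain valid.

Appendix C.3 applies without change when $c$ is replaced by $c\,\mathbb 1\{t\le m/2\}$. The martingale terms in (5) are now centered and independent across groups, so they contribute at most $C\sqrt{L/(Gm)}$. The third term contributes at most $8LB_k$.

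For the boundary term, put $\psi_t=2^{-(t-m/2)_+/(4ak^2)}$. Induction in (7) shows that $\|z_t\|_2\le4\psi_t$ and $\|\rho_t\|_2\le10L\psi_t$. The two inequalities needed for the induction step are
$$1+\tfrac{10}4\,2^{1/4}\le4,\qquad \sum_{i\ge1}2^{-\lfloor i/L\rfloor+i/(4ak^2)}\le L\sum_{j\ge0}2^{-j+(j+1)/100}\le\tfrac52L.$$
Hence $\|\Omega\|_2\le CL\,2^{-m/(8ak^2)}$, and the result follows because $m\ge L$. ∎
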